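\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}

\title[Elliptic beta integrals]
{A power series proof of the elliptic beta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Spiridonov's elliptic beta integral, and its type I extensions to
the root systems $C_n$ and $A_n$, by treating the base $p$ as a function of
the parameters. The quotient of the two sides then becomes an ordinary Taylor
series. The residue theorem for one explicit elliptic function shows that
this series is diagonal, and the Poisson kernel gives its sum.
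\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The elliptic beta integral of Spiridonov \cite{S1} contains the Euler,
Askey--Wilson and Nassrallah--Rahman integrals as limiting cases. Its type I
extensions were conjectured in \cite{DS} for the root system $C_n$ and in
\cite{S2} for $A_n$. Rains \cite{R} established them by evaluating
determinants on a dense set of parameters. Spiridonov \cite{S3} then proved
all three formulas by the Wilf--Zeilberger method, and this has become the
standard proof of the univariate one, see \cite[\S2.11]{Ro}. Another proof for
$C_n$, which uses minors of a matrix of univariate integrals, is due to Rains
and Spiridonov \cite{RS}. Recently the univariate formula was also derived
from a Bethe ansatz sum for commensurate bases \cite{GKY}.

This paper gives a simpler proof of the three formulas, which are Theorems
1--3 of \cite{S3}. As in \cite{S3,RS}, and in Gustafson's work on the case
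$p=0$ \cite{G}, we show that the quotient of the two sides is invariant under
a $q$-shift, deduce that it is constant, and find the constant. The main
change is that we solve the balancing condition for the base $p$ and keep all
the parameters independent. The quotient is then holomorphic at the origin,
and a comparison of Taylor coefficients replaces the $p$-shifts, the density
arguments and the meromorphic continuation that they require. The other two
steps are also shortened. The $q$-shift is read off from the residues of a
single elliptic function, so there is no certificate to guess or to verify
and no determinant. The constant comes from the Poisson kernel, so no contour
is ever moved across a pole. The remarks after the proofs say which
ingredients are taken from earlier work.

Let $0<|p|,|q|<1$, and let $\T$ be the positively oriented unit circle. Put
$(x;p)_\infty=\prod_{j\ge0}(1-xp^j)$,
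$(x;p,q)_\infty=\prod_{j,k\ge0}(1-xp^jq^k)$ and
$$
\theta(x)=(x;p)_\infty(p/x;p)_\infty,\qquad
\Gamma(x)=\frac{(pq/x;p,q)_\infty}{(x;p,q)_\infty},\qquad
\kappa=\frac1{(p;p)_\infty(q;q)_\infty}.
$$
We write $\theta_q$ for $\theta$ with $p$ replaced by $q$. Several arguments,
or a sign $\pm$, stand for a product; thus
$\Gamma(tz^\pm)=\Gamma(tz,t/z)=\Gamma(tz)\Gamma(t/z)$. The definitions give
\begin{gather}
\theta(px)=\theta(1/x)=-x^{-1}\theta(x),\quad
\Gamma(qx)=\theta(x)\Gamma(x),\quad \Gamma(x,pq/x)=1,\label{basic}\\
1/\Gamma(x^\pm)=\theta(x)\,\theta_q(1/x).\label{split}
\end{gather}

We use two classical facts. First, if $E$ is meromorphic on $\C^*$ and
$E(px)=E(x)$, then the residues of $E(x)\,dx/x$ in a period annulus add up to
zero. Suppose that the poles of $E$ come from factors $1/\theta(u_k/x)$ and
$1/\theta(x/v_k)$, where the points $u_k,v_k$ are all distinct modulo $p^\Z$.
Since $\theta(x)\sim(1-x)(p;p)_\infty^2$ at $x=1$, the statement reads
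\begin{equation}\label{res}
\sum_k\bigl[\theta(u_k/x)E(x)\bigr]_{x=u_k}
=\sum_k\bigl[\theta(x/v_k)E(x)\bigr]_{x=v_k}.
\end{equation}

Second, the Poisson kernel $(1-r^2)/|a-rz|^2$, $a,z\in\T$, is an approximate
identity at $z=a$ as $r\uparrow1$. The function $\gamma(x)=(1-x)\Gamma(x)$
has no zeros or poles near $\T$, and $\gamma(1)=\kappa$. The quotient
$\Gamma(rz/a,ra/z)/\Gamma(r^2)$ is the Poisson kernel multiplied by
$\gamma(rz/a)\gamma(ra/z)/\gamma(r^2)$. Hence, if measurable functions $f_r$
on $\T$ are uniformly bounded for $r$ near $1$, and $f_r(z)\to c$ as
$(r,z)\to(1,a)$, then
\begin{equation}\label{poisson}
\lim_{r\uparrow1}\int_\T\frac{\Gamma(rz/a,ra/z)}{\Gamma(r^2)}\,
f_r(z)\,\frac{dz}{2\pi iz}=\kappa c.
\end{equation}

\section{The univariate integral}

For $t=(t_1,\dots,t_6)\in(\C^*)^6$ define
$$
\Delta(z;t)=\frac{\prod_{m=1}^6\Gamma(t_mz^\pm)}{\Gamma(z^{\pm2})},\qquad
B(t)=\prod_{1\le l<m\le6}\Gamma(t_lt_m).
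$$
The poles of $\Delta$ lie in $\P=\{t_mp^jq^k: 1\le m\le 6,\ j,k\ge0\}$ and in
$\P^{-1}$. Let $C$ be a contour in $\C^*$ that winds once around each point
of $\P$ and does not wind around any point of $\P^{-1}$. If all $|t_m|<1$,
one can take $C=\T$.

\begin{theorem}\label{th1}
If $t_1\cdots t_6=pq$, then
\begin{equation}\label{beta}
\int_C\Delta(z;t)\,\frac{dz}{2\pi iz}=2\kappa B(t).
\end{equation}
\end{theorem}

\begin{proof}
Write $\av f$ for the mean value of $f$ over $\T$, that is, the constant term
of its Laurent series. Fix $q$. On the domain
$$
D=\{t\in\C^6:\ |t_m|<1\text{ for all }m,\ \ |t_1\cdots t_6|<|q|\}
$$
\emph{define} $p=t_1\cdots t_6/q$, and put $R(t)=\av{\Delta(z;t)}/B(t)$. For
$x=t_mz^{\pm1}$ and for $x=t_lt_m$, both $x$ and $pq/x$ are polynomials in
$t$, and they have modulus less than $1$ when $t\in D$ and $z\in\T$. By the
definition of $\Gamma$ and by \eqref{split}, $R$ is therefore holomorphic on
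the whole of $D$, including the origin.

\step1 We show that for $|t_1|,\dots,|t_6|<1$
\begin{equation}\label{shift}
R(t')=R(t''),\qquad t'=(qt_1,t_2,t_3,\dots),\quad t''=(t_1,qt_2,t_3,\dots).
\end{equation}
By continuity we may take $t$ generic. The points $t'$ and $t''$ have the
same base $p=t_1\cdots t_6$, which we use throughout this step. By
\eqref{basic}, the function
$$
E(x)=\frac{\prod_{m\ge3}\theta(t_mx)}{x\,\theta(t_1/x,t_2/x)\,\theta(xz^\pm)}
$$
satisfies $E(px)=E(x)$. Put $b_l=\prod_{m\ge3}\theta(t_lt_m)$ and
$F(z)=\prod_{m\ge1}\theta(t_mz)/\bigl(z\,\theta(z^2)\bigr)$. For generic $z$,
\eqref{res} says that
$$
\frac{b_1}{t_1\theta(t_2/t_1,t_1z^\pm)}+\frac{b_2}{t_2\theta(t_1/t_2,t_2z^\pm)}
=\frac{F(z)+F(1/z)}{\theta(t_1z^\pm,t_2z^\pm)}.
$$
Multiplying by $\Delta(z;t)\,\theta(t_1z^\pm,t_2z^\pm)$ we get
\begin{equation}\label{contig}
\frac{b_1\Delta(z;t'')-b_2\Delta(z;t')}{t_1\theta(t_2/t_1)}=G(z)+G(1/z),
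\end{equation}
where, by \eqref{basic} and \eqref{split},
$$
G(z)=\Delta(z;t)F(z)=z^{-1}\theta_q(z^{-2})\prod_{m\ge1}\Gamma(qt_mz,t_m/z).
$$
This function is holomorphic for $1\le|z|\le|q|^{-1}$. The substitution
$z\mapsto1/(qz)$ preserves that annulus and the constant term, but it changes
the sign of $z^{-1}\theta_q(z^{-2})$ and hence of $G$. So $\av G=0$, and
$b_1\av{\Delta(z;t'')}=b_2\av{\Delta(z;t')}$. Since $B(t')/B(t'')=b_1/b_2$,
this is \eqref{shift}.

\step2 The domain $D$ is a union of polydiscs centred at the origin, so the
Taylor series $R(t)=\sum_\mu c_\mu t_1^{\mu_1}\cdots t_6^{\mu_6}$ converges on
$D$. By \eqref{shift}, $c_\mu q^{\mu_1}=c_\mu q^{\mu_2}$, so $c_\mu=0$ unless
$\mu_1=\mu_2$. As $R$ is symmetric, $c_\mu=0$ unless all $\mu_m$ are equal.
Thus $R$ depends only on $t_1\cdots t_6$. In other words, it is constant when
$p$ and $q$ are fixed, as they will be from now on.

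\step3 Fix $a\in\T$ with $\operatorname{Im}a>0$. For $r<1$ close to $1$ take
$t_1=ra$, $t_2=r/a$ and $t_3=\dots=t_6=(pq/r^2)^{1/4}$. Then
$\Delta/B=f_r(z)\,\Gamma(rz/a,ra/z)/\Gamma(r^2)$ with
$$
f_r(z)=\frac{\Gamma(raz,r/(az))}{\Gamma(z^{\pm2})}
\prod_{m\ge3}\frac{\Gamma(t_mz^\pm)}{\Gamma(rt_ma^\pm)}
\prod_{3\le l<m}\frac1{\Gamma(t_lt_m)}.
$$
Since $\Delta$ is invariant under $z\mapsto1/z$, we may integrate over the
upper half of $\T$ and double the result. There $az\ne1$, so $f_r(z)$ is
continuous in $(r,z)$ up to $r=1$. Also $f_1(a)=1$, because at $r=1$ the six
factors $\Gamma(t_lt_m)$ cancel in pairs by \eqref{basic}. Now
\eqref{poisson} gives $R=2\kappa$, which is \eqref{beta} for $|t_m|<1$.

\step4 A contour $C$ exists precisely when no product $t_lt_m$ with $l\le m$
equals $p^{-j}q^{-k}$, $j,k\ge0$. This condition removes a locally finite
union of complex hypersurfaces from the connected manifold
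$t_1\cdots t_6=pq$, so it defines a connected open set. There $B$ is
holomorphic. So is the integral, since it does not depend on the choice of
$C$ and one contour serves for all nearby $t$. The identity theorem completes
the proof.
\end{proof}

\begin{remark}\label{rem1}
With $A=t_1\cdots t_5$ we have $\Gamma(t_6x)=1/\Gamma(A/x)$. This turns
\eqref{beta} into the five-parameter formula of \cite{S3}. In that form both
sides are continuous at $pq=0$, so the degenerate case follows as a limit.
The same applies to Theorems \ref{th2} and \ref{th3}.
\end{remark}

\begin{remark}
Relation \eqref{shift} is well known, and its derivation from an odd
integrand is that of \cite{RS}. The closest predecessor of Step 2 is an
alternative argument in \cite{S3}, where one parameter is eliminated, the
integral is expanded in $p$, and the $q$-shift is iterated in each
coefficient. The limit $t_1t_2\to1$ was used in \cite{DS,S3}, where it is
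computed by picking up residues. That such limits produce delta functions is
also known, see \cite{SV}.
\end{remark}

\section{The $C_n$ integral of type I}

Now let $z=(z_1,\dots,z_n)$ and $t=(t_1,\dots,t_{2n+4})$, and define
$$
\Delta_n(z;t)=\prod_{j<k}\frac1{\Gamma(z_j^\pm z_k^\pm)}
\prod_{j=1}^n\frac{\prod_{m=1}^{2n+4}\Gamma(t_mz_j^\pm)}{\Gamma(z_j^{\pm2})},
\qquad B_n(t)=\prod_{l<m}\Gamma(t_lt_m).
$$
The set $\P$ and the contour $C$ are defined as before, using all $2n+4$
parameters.

\begin{theorem}\label{th2}
If $t_1\cdots t_{2n+4}=pq$, then
$$
\int_{C^n}\Delta_n(z;t)\prod_{j=1}^n\frac{dz_j}{2\pi iz_j}
=2^nn!\,\kappa^nB_n(t).
$$
\end{theorem}

\begin{proof}
Define $D$, $p$ and $R_n=\av{\Delta_n}/B_n$ as for $n=1$, with mean values
taken over $\T^n$. By \eqref{split}, the factors that couple different
variables have no poles. Hence $R_n$ is holomorphic on $D$, and Steps 2 and 4
apply without change. It remains to redo Steps 1 and 3.

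\step1 Keep the notation $t',t'',b_1,b_2$, with $p=t_1\cdots t_{2n+4}$. Apply
\eqref{res} to the elliptic function
$$
E(x)=\frac{\prod_{m\ge3}\theta(t_mx)}
{x\,\theta(t_1/x,t_2/x)\prod_{k}\theta(xz_k^\pm)}
$$
and multiply by $\Delta_n(z;t)\prod_k\theta(t_1z_k^\pm,t_2z_k^\pm)$. The poles
$t_1,t_2$ give the left side of \eqref{contig}, with $\Delta_n$ in place of
$\Delta$. The pole $z_j$ gives
\begin{align*}
&\Delta_n(z;t)\,\frac{\prod_{m\ge1}\theta(t_mz_j)}{z_j\theta(z_j^2)}
\prod_{k\ne j}\frac{\theta(t_1z_k^\pm,t_2z_k^\pm)}{\theta(z_jz_k^\pm)}\\
&\qquad=K_j\,z_j^{-1}\theta_q(z_j^{-2})
\prod_{k\ne j}\theta_q(z_j^{-1}z_k^\pm)\prod_{m\ge1}\Gamma(qt_mz_j,t_m/z_j),
\end{align*}
where $K_j$ collects the factors that do not involve $z_j$. The pole $1/z_j$
gives the same expression with $z_j$ inverted. The last two products are
invariant under $z_j\mapsto1/(qz_j)$, so the expression changes sign, and its
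constant term in $z_j$ vanishes as before. Again $B_n(t')/B_n(t'')=b_1/b_2$,
and \eqref{shift} follows for $R_n$.

\step3 For $a,z,w\in\T$ and $r<1$ close to $1$, put
$$
Q_r(z,w)=\frac{\Gamma(rw/a,ra/w)}{\Gamma(w/z,z/w)}
=\frac{|z-w|^2}{|a-rw|^2}\,
\frac{\gamma(rw/a)\gamma(ra/w)}{\gamma(w/z)\gamma(z/w)}.
$$
Note that $|w-a|\le|a-rw|+(1-r)\le2|a-rw|$. If $|z-a|\le|w-a|$, then
$|z-w|\le2|w-a|\le4|a-rw|$. Therefore
\begin{equation}\label{Q}
\begin{gathered}
Q_r(z,w)\text{ is uniformly bounded for }|z-a|\le|w-a|,\\
Q_r(z,w)\to1\text{ as }(r,z,w)\to(1,a,w_0),\text{ provided }w_0\ne a.
\end{gathered}
\end{equation}
Let $n\ge2$ and $\operatorname{Im}a>0$. Take $t_1=ra$, $t_2=r/a$ and
$t_m=(pq/r^2)^{1/(2n+2)}$ for $m\ge3$. With $\hat z=(z_2,\dots,z_n)$ and
$\hat t=(t_3,\dots,t_{2n+4})$ we have
$$
\frac{\Delta_n(z;t)}{B_n(t)}=\frac{\Gamma(rz_1/a,ra/z_1)}{\Gamma(r^2)}
\prod_wQ_r(z_1,w)
\prod_{m\ge3}\frac{\Gamma(t_mz_1^\pm)}{\Gamma(rt_ma^\pm)}\cdot
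\frac{\Delta_{n-1}(\hat z;\hat t\,)}{B_{n-1}(\hat t\,)},
$$
where $w$ runs through $z_1^{-1},z_2^{\pm1},\dots,z_n^{\pm1}$. By symmetry,
$R_n$ is $2n$ times the integral over the part of $\T^n$ where $z_1$ is the
nearest to $a$ among the points $z_j^{\pm1}$. On that part everything after
the first factor is bounded, by \eqref{Q}. As $(r,z_1)\to(1,a)$, for almost
every $\hat z$ the condition on $z_1$ is eventually satisfied and both middle
products tend to $1$. Moreover, the product of the entries of $\hat t$ tends
to $pq$. So the integral over $\hat z$ is bounded and tends to $R_{n-1}$, by
bounded convergence. Now \eqref{poisson} gives $R_n=2n\kappa R_{n-1}$, and
$R_1=2\kappa$ by Theorem \ref{th1}.
\end{proof}

\begin{remark}
The relation in Step 1 is the two-term case of a recurrence in \cite{RS},
which is obtained there from the univariate case by means of minors. In
\cite{S3} it is obtained from a Wilf--Zeilberger certificate, and the
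constant is taken from the multidimensional residue calculus of \cite{DS}.
\end{remark}

\section{The $A_n$ integral of type I}

In this section $z=(z_1,\dots,z_{n+1})$, $s=(s_1,\dots,s_{n+2})$ and
$t=(t_1,\dots,t_{n+2})$. We write $S=\prod_ms_m$, $T=\prod_mt_m$, and
redefine
\begin{align*}
\Delta_n(z;s,t)&=\frac{\prod_{j,m}\Gamma(s_mz_j,t_m/z_j)}
{\prod_{j\ne k}\Gamma(z_j/z_k)},\\
B_n(s,t)&=\prod_{l,m}\Gamma(s_lt_m)\prod_m\Gamma(S/s_m,T/t_m).
\end{align*}

\begin{theorem}\label{th3}
If all $|s_m|,|t_m|<1$ and $ST=pq$, then, with $z_{n+1}=1/(z_1\cdots z_n)$,
\begin{equation}\label{An}
\int_{\T^n}\Delta_n(z;s,t)\prod_{j=1}^n\frac{dz_j}{2\pi iz_j}
=(n+1)!\,\kappa^nB_n(s,t).
\end{equation}
\end{theorem}

\begin{proof}
For $n=1$ this is Theorem \ref{th1}, so let $n\ge2$. Fix $q$, define $p=ST/q$
on the domain $|s_m|,|t_m|<1$, $|ST|<|q|$, and let $R_n(s,t)$ be the left
side of \eqref{An} divided by $B_n(s,t)$. As before, $R_n$ is holomorphic on
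this domain, including the origin.

\step1 Choose $\lambda$ with $\lambda^{n+1}=q$, and put
$s'=(qs_1,s_2,\dots)$, $t'=(qt_1,t_2,\dots)$. We show that for
$|s_m|,|t_m|<|q|$
\begin{equation}\label{shiftA}
R_n(s',t)=R_n(\lambda s,t'/\lambda).
\end{equation}
We may take $s,t$ generic. Both points have the base $p=ST$. Regard
$z_1,\dots,z_{n+1}$ as independent variables, and put $Z=z_1\cdots z_{n+1}$
and $Z_j=Z/z_j$. The function
$$
E(x)=\frac{\theta\bigl(St_1Z/(s_1x)\bigr)\prod_{m\ge2}\theta(s_mx)}
{\theta(t_1/x)\prod_k\theta(x/z_k)}
$$
satisfies $E(px)=E(x)$, so \eqref{res} gives
$$
\frac{\theta(SZ/s_1)\prod_{m\ge2}\theta(s_mt_1)}{\prod_k\theta(t_1/z_k)}
=\sum_j\frac{\theta(St_1Z_j/s_1)\prod_{m\ge2}\theta(s_mz_j)}
{\theta(t_1/z_j)\prod_{k\ne j}\theta(z_j/z_k)}.
$$
Multiply by $\Delta_n(z;s,t)\prod_k\theta(s_1z_k,t_1/z_k)$ and use
\eqref{basic} and \eqref{split}. The result is
\begin{gather}
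\theta(SZ/s_1)\prod_{m\ge2}\theta(s_mt_1)\,\Delta_n(z;s',t)=\sum_jH_j(z),
\label{H}\\
H_j(z)=K_j\,\theta(St_1Z_j/s_1)\prod_{k\ne j}\theta_q(z_k/z_j)
\prod_{m\ge1}\Gamma(qs_mz_j,t_m/z_j).\notag
\end{gather}
Here $K_j$ is the product of $\prod_{k\ne j}\theta(s_1z_k,t_1/z_k)$ and those
factors of $\Delta_n(z;s,t)$ that do not involve $z_j$.

Now interchange $s$ and $t$ and invert all the $z_k$. This leaves $K_j$
unchanged. It also leaves $\theta(St_1Z_j/s_1)$ unchanged, because $ST=p$ and
$\theta(p/x)=\theta(x)$. Thus \eqref{H} becomes
\begin{gather}
\theta\bigl(T/(t_1Z)\bigr)\prod_{m\ge2}\theta(s_1t_m)\,\Delta_n(z;s,t')
=\sum_j\tilde H_j(z),\label{Ht}\\
\tilde H_j(z)=K_j\,\theta(St_1Z_j/s_1)\prod_{k\ne j}\theta_q(z_j/z_k)
\prod_{m\ge1}\Gamma(s_mz_j,qt_m/z_j).\notag
\end{gather}
Since $\theta_q(qx)=\theta_q(1/x)$, we see that
$H_j(z)=\tilde H_j(z_1,\dots,qz_j,\dots,z_{n+1})$.

All these functions are holomorphic on the polyannulus $|q|\le|z_k|\le1$. For
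such a function $f$, let $\av f_c$ be its mean value over a torus
$\{|z_k|=r_k,\ Z=c\}$ in the polyannulus. In terms of Laurent coefficients it
equals $\sum_{d\in\Z}f_{d,\dots,d}\,c^d$, so it does not depend on the radii.
Hence $\av{H_j}_1=\av{\tilde H_j}_q$, and \eqref{H}, \eqref{Ht} give
$$
\alpha\av{\Delta_n(z;s',t)}_1=\beta\av{\Delta_n(z;s,t')}_q
=\beta\av{\Delta_n(z;\lambda s,t'/\lambda)}_1,
$$
where the last equality is the substitution $z\mapsto\lambda z$, and
$$
\alpha=\theta(S/s_1)\prod_{m\ge2}\theta(s_mt_1),\qquad
\beta=\theta\bigl(T/(qt_1)\bigr)\prod_{m\ge2}\theta(s_1t_m).
$$
This proves \eqref{shiftA}, because $\alpha B_n(s',t)$ and
$\beta B_n(\lambda s,t'/\lambda)$ are both equal to
$$
\Gamma(qs_1t_1)\prod_{m\ge2}\Gamma(qs_1t_m,qs_mt_1)
\prod_{l,m\ge2}\Gamma(s_lt_m)\prod_{m\ge1}\Gamma(qS/s_m,T/t_m).
$$

\step2 Suppose that the monomial $\prod_ms_m^{\mu_m}t_m^{\nu_m}$ occurs in the
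Taylor series of $R_n$, and put $e=\sum_m(\mu_m-\nu_m)$. By \eqref{shiftA},
$q^{\mu_1}=q^{\nu_1}\lambda^e$, that is, $(n+1)(\mu_1-\nu_1)=e$. As $R_n$ is
symmetric in $s$ and in $t$, we have $(n+1)(\mu_l-\nu_m)=e$ for all $l,m$.
Summing over $l=m$ gives $(n+1)e=(n+2)e$, so $e=0$ and all the exponents
coincide. Thus $R_n$ is constant when $p$ and $q$ are fixed.

\step3 Take $s_1=t_1=r$ and $s_m=t_m=(pq/r^2)^{1/(2n+2)}$ for $m\ge2$. Let
$\hat z,\hat s,\hat t$ denote $z,s,t$ without their first entries. With $a=1$
in the definition of $Q_r$, we have
$$
\Delta_n(z;s,t)=\Gamma(rz_1^\pm)\prod_{k\ge2}Q_r(z_1,z_k)
\prod_{m\ge2}\Gamma(s_mz_1,t_m/z_1)\,\Delta_{n-1}(\hat z;\hat s,\hat t\,).
$$
At $r=1$ the factor $\Gamma(S/s_1,T/t_1)$ equals $1$, so
$$
\lim_{r\uparrow1}\frac{B_n(s,t)}{\Gamma(r^2)}
=\Bigl[\,\prod_{m\ge2}\Gamma(s_m,t_m)\,B_{n-1}(\hat s,\hat t\,)\Bigr]_{r=1}.
$$
By symmetry, $R_n$ is $n+1$ times the integral over the part of the torus
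$Z=1$ where $z_1$ is the nearest to $1$ among the $z_j$. Integrate first over
$z_2,\dots,z_n$. As $z_1\to1$ the constraint becomes $z_2\cdots z_{n+1}=1$,
and since $n\ge2$, almost surely none of these variables equals $1$. Exactly
as in the $C_n$ case, \eqref{Q}, bounded convergence and \eqref{poisson} now
give $R_n=(n+1)\kappa R_{n-1}$. With $R_1=2\kappa$, this proves \eqref{An}.
\end{proof}

\begin{remark}
Formula \eqref{An} becomes Theorem 3 of \cite{S3} when $t_{n+2}$ is eliminated
as in Remark \ref{rem1}. The proof given there shifts $z_j$ and $z_{n+1}$
together in order to keep $Z=1$, and its certificate is checked by means of
several auxiliary theta function identities. These disappear once $Z$ is
allowed to move from $1$ to $q$. Integrals with a general value of $Z$ were
already considered in \cite{R}. The identity obtained from \eqref{res} in
Step 1 is the classical elliptic partial fraction expansion, see
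\cite[Chapter~1]{Ro}.
\end{remark}

\begin{remark}
The versions of Theorems \ref{th2} and \ref{th3} that allow $|q|=1$ follow
from them by the change of variables in \cite[\S5]{S3}. We have not treated
the third type I integral considered there, which is due to Spiridonov and
Warnaar, or the non-compact limits of \cite[\S6]{S3}.
\end{remark}

\end{document}
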